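# The Computational Limits of Moral Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

A mechanism is $\alpha$-moral if every profitable lie gains the liar at most $\alpha$ times what it costs the other players. Dobzinski and Oren introduced this relaxation of truthfulness, studied it for a single item, and asked whether it yields efficient mechanisms for problems that have no efficient truthful ones.

We settle this question for combinatorial auctions with submodular valuations and value queries. Every universally $\alpha$-moral mechanism that approximates the welfare within $m^{1/2-\varepsilon}$ makes exponentially many queries. This holds even if $\alpha$ is exponentially large and the auctioneer may pay exponentially large subsidies. The bound is matched by a truthful mechanism, whereas algorithms achieve a constant ratio. For succinctly described valuations we prove hardness of $n^{1-\varepsilon}$ unless $NP=RP$. Polynomial lower bounds hold also for mechanisms that are moral only in expectation, and for players who never tell a lie that noticeably affects anyone else.

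Moral mechanisms violate the taxation principle, on which the known lower bounds rest. We replace it with a constraint derived from Talagrand's inequality.

In contrast, morality overcomes the Nisan–Ronen barrier. For unrelated machines with bounded costs we give a deterministic $\alpha$-moral mechanism with makespan ratio $1+1/\alpha$, where deterministic truthful mechanisms cannot beat $n$.

## 1 Introduction

The impossibility results of algorithmic mechanism design are proved against players who tell every lie that pays. A central example is welfare maximization in combinatorial auctions with $n$ submodular players and $m$ items. With polynomially many value queries, an algorithm can achieve a ratio of $2$ [12], and even $e/(e-1)$ [19]. The best truthful mechanism achieves $O(\sqrt m)$ [4], and Dobzinski [3] proved that no universally truthful mechanism achieves $m^{1/2-\varepsilon}$. Dughmi and Vondrák [8] proved a bound of $m^{\Omega(1)}$ for mechanisms that are (approximately) truthful in expectation. Dobzinski and Vondrák [7] proved analogous bounds for succinctly described valuations.

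Experiments show that people forgo many profitable lies [1], and that they lie less when the lie is costly to others [9]. It is therefore natural to ask whether the gap between algorithms and mechanisms comes from an overly pessimistic model of the players.

### Moral Mechanisms

Dobzinski and Oren [5] gave a model in which this can be asked precisely. An *$\alpha$-moral* mechanism may admit profitable lies, provided that the gain from each one is at most $\alpha$ times the total loss it inflicts on the other players. Truthfulness is the case $\alpha=0$. For a single item, they showed that moral mechanisms implement non-monotone allocation rules and sometimes raise more revenue than truthful ones. They asked whether moral mechanisms are more powerful in other settings, and in particular whether they can be computationally efficient where truthful mechanisms cannot.

There are reasons to expect that they can. With several items, the price that a player pays for a bundle may depend on his own report (Claim 3.1). Thus a player does not face a menu, and the arguments of [3, 7, 8] do not apply. Moreover, with unlimited subsidies *every* algorithm for succinct valuations can be made $\alpha$-moral, for every $\alpha>0$ (Proposition 3.2). A lower bound must therefore use quantitatively the fact that money is limited.

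### A Substitute for the Taxation Principle

Fix the reports of all players but one. Color each report of the remaining player by two rounded numbers: his payment, and the total profit of the others. A lie that keeps the color hurts the others very little in total, so it cannot be very profitable. This is all that we use about morality.

The coloring is otherwise arbitrary, so we cannot choose which two valuations to compare. We deal with this by drawing the valuation from a product distribution over the items and applying Talagrand's inequality [17] to each color class. The outcome is Lemma 3.6. Let $X$ and $Y$ be two valuations that each have this distribution and are coupled in any way. Then the bundle allocated to $Y$ is almost never worth noticeably more to $X$ than to $Y$.

The lemma does not mention payments. It can be viewed as a robust form of Rochet's cycle monotonicity [15]. Distribution-preserving lies play a related role in the linking mechanisms of Jackson and Sonnenschein [11].

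### The Main Result

Our main result is that morality does not improve the exponent of the best ratio (Theorem 4.2).

> Fix $\varepsilon>0$ and let $m$ be large. Consider a universally $\alpha$-moral mechanism for submodular combinatorial auctions. If $\alpha$, the subsidies, and the number of value queries are all at most $2^{m^{\varepsilon}}$, then its approximation ratio is at least $m^{1/2-\varepsilon}$.

The model of [5] is the special case in which $\alpha\le 1$ and there are no subsidies. The same method gives three more results.

- **Harmless lies.** Suppose that a player lies only if his gain is noticeable and the profit of *each* other player changes by an exponentially small amount. The ratio is still at least $m^{1/3-\varepsilon}$ (Corollary 4.3). Hence the hardness does not depend on how the players weigh the consequences of their lies.
- **Succinct valuations.** No polynomial-time universally moral mechanism has ratio $n^{1-\varepsilon}$ unless $NP=RP$, even with subsidies of $2^{m^{1-\varepsilon}}$ (Theorem 4.4). For the same valuations, subsidies of $2^{m^{1+o(1)}}$ give a ratio of $2$.
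- **Morality in expectation.** The ratio is $m^{\Omega(1)}$ in both computational models (Theorem 4.5). For $\alpha=0$ this is a short new proof of the bound of [8]. It also gives polynomial hardness for truthfulness in expectation assuming $NP\ne RP$, where [7] assume $NP\not\subseteq P/poly$.

Our valuations use two earlier ideas: hiding a subset from value queries [13], and arranging such subsets in levels of decreasing density [8]. In [8] each level is a separate valuation, and each level contributes a small gain. This does not work here, since the mechanism can give different levels different colors. We place all levels and all scales inside a single valuation, and we lose almost nothing from one level to the next. The passage to succinct valuations uses list-decodable codes, following [6, 7].

Morality does help with a different classical barrier. For makespan minimization on $n$ unrelated machines, Christodoulou, Koutsoupias and Kovács [2] proved the conjecture of Nisan and Ronen [14] that deterministic truthful mechanisms cannot beat the ratio $n$. Section 5 gives an $\alpha$-moral mechanism with ratio $1+1/\alpha$ for any number of machines.

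### Open Questions and Future Directions

Our lower bounds do not cover demand queries or general communication, and moral mechanisms may be stronger than truthful ones there. For succinct valuations our bound is tight in $n$ but only polynomial in $m$. For morality in expectation our exponent is very small, and we do not know the right one.

The scheduling mechanism solves an NP-hard problem and pays machines that receive no tasks. Can a constant ratio be obtained in polynomial time with moderate payments? Can it be obtained without paying idle machines?

## 2 Model

There are $n\ge2$ players and a set $[m]$ of items. Player $i$ has a valuation $v_i:2^{[m]}\to[0,1]$ that is monotone and submodular, with $v_i(\emptyset)=0$. Bounding the values only strengthens our lower bounds.

A deterministic mechanism maps the reports $v=(v_1,\dots,v_n)$ to disjoint bundles $T_i(v)$ and payments $p_i(v)$. Let $\pi_i(v)=v_i(T_i(v))-p_i(v)$. We assume the following throughout.

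1. **Individual rationality:** $\pi_i(v)\ge0$.
2. **Subsidies at most $H$:** $p_i(v)\ge -H$.

The case $H=0$ is the no-positive-transfers condition of [5].

**Definition 2.1 ([5]).** The *gain* of player $i$ from reporting $v_i'$ in the instance $v$ is
$$v_i(T_i(v'))-p_i(v')-\pi_i(v),\qquad\text{where } v'=(v_i',v_{-i}).$$
A mechanism is *$\alpha$-moral* if every positive gain is at most $\alpha\sum_{j\ne i}\big(\pi_j(v)-\pi_j(v')\big)$.

A randomized mechanism is *universally $\alpha$-moral* if it is a distribution over deterministic $\alpha$-moral mechanisms. It is *$\alpha$-moral in expectation* if Definition 2.1 and the two assumptions hold after values and payments are replaced by their expectations.

A mechanism has *approximation ratio* $\rho$ if in every instance its expected welfare $\sum_i v_i(T_i)$ is at least $1/\rho$ times the optimum.

A *value query* asks for $v_i(S)$. A class of valuations is *succinct* if its members have descriptions of length polynomial in $m$ from which value queries can be answered in polynomial time. In that setting the reports are the descriptions.

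We write $x_+=\max(x,0)$, and $\log$ has base $2$.

## 3 Properties of Moral Mechanisms with Many Items

For a single item, the payment of the winner in a moral mechanism does not depend on his report [5]. This already fails for two items.

**Claim 3.1.** *For $0<\alpha\le1$ there is an $\alpha$-moral mechanism without subsidies in which a player always gets the same bundle, at a price that depends on his report.*

*Proof.* There are two players and two items $a,b$. Let $x=v_1(\{a\})$ and $y=v_2(\{b\})$. Offer $b$ to player 2 at price $1-x$. Give $a$ to player 1 at price $\alpha(x+y-1)_+\le x$. Player 2 cannot gain by lying. Player 1 pays $\alpha$ times the profit of player 2, so his gain from any lie is exactly $\alpha$ times the loss of player 2. ∎

With enough money, morality places no restriction on the allocation.

**Proposition 3.2.** *Suppose that reports have at most $b$ bits, and let $\alpha>0$. Every deterministic allocation algorithm has payments, computable in polynomial time, that make it $\alpha$-moral with subsidies $O(n2^b(1+1/\alpha))$.*

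*Proof.* Identify the possible reports with distinct integers in $[0,D]$, where $D=2^{b+1}$. Let $e_i$ be the report of player $i$, and pay him
$$2e_i+\lceil 1+3/\alpha\rceil\sum_{j\ne i}(D-e_j).$$
A lie that decreases $e_i$ costs the liar at least $2$ in money and raises his value by at most $1$. A lie that increases $e_i$ by $\Delta\ge1$ gains at most $2\Delta+1\le3\Delta$. It costs every other player at least $(1+3/\alpha)\Delta-1\ge3\Delta/\alpha$. ∎

### 3.1 Consistent Mechanisms

**Definition 3.3.** A mechanism is *$K$-consistent* if for every $i$ and $v_{-i}$ the reports of player $i$ can be colored with $K$ colors so that any two reports $v_i,v_i'$ of the same color satisfy
$$v_i\big(T_i(v_i',v_{-i})\big)\le v_i\big(T_i(v_i,v_{-i})\big)+1/n^2 .$$
For a randomized mechanism, both sides are expectations.

**Observation 3.4.** *A mechanism that is $\alpha$-moral, or $\alpha$-moral in expectation, is $K$-consistent for some $K\le 9n^5(1+\alpha)(1+H)^2$.*

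*Proof.* Fix $i$ and $v_{-i}$. The payment $p_i$ lies in $[-H,1]$. The quantity $\alpha\sum_{j\neq i}\pi_j$ lies in $[0,\alpha n(1+H)]$. Cut both ranges into intervals of length $1/(2n^2)$, and color a report by its two intervals.

Suppose that two reports of the same color violate Definition 3.3. Then one of them gains more than $1/(2n^2)$ by posing as the other. However, $\alpha$ times the loss of the other players is at most $1/(2n^2)$, a contradiction. ∎

Call a lie *$\theta$-harmless* if it changes the profit of each other player by at most $\theta$. A mechanism *resists $\theta$-harmless lies* if no such lie gains more than $1/(2n^2)$. For small $\theta$, this includes the variant of morality suggested in [5] in which the gain is weighed against the largest individual loss.

**Observation 3.5.** *A mechanism that resists $\theta$-harmless lies is $K$-consistent for some $K\le 3n^2(1+H)\big(1+(1+H)/\theta\big)^{n-1}$.*

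*Proof.* Repeat the previous proof, recording $p_i$ to within $1/(2n^2)$ and each other player's profit to within $\theta$. ∎

### 3.2 The Coupling Lemma

Let $\Omega$ be a finite set. A *labeling* is a vector $Y\in\Omega^m$, with one label per item. Consider a family of monotone submodular functions $v_Y$, indexed by labelings, with $v_Y(\emptyset)=0$. The family is *local* if $v_Y(S)=v_Z(S)$ whenever $Y$ and $Z$ agree on $S$.

We use Talagrand's convex distance inequality [17]. For a nonempty $\mathcal A\subseteq\Omega^m$, let
$$\operatorname{dist}(X,\mathcal A)=\max_{a\ge0,\ \|a\|_2=1}\ \min_{Z\in\mathcal A}\ \sum_{j:X_j\ne Z_j}a_j .$$
Then for a uniform $X$ and every $\tau\geq 0$,
$$\Pr[X\in\mathcal A]\cdot\Pr[\operatorname{dist}(X,\mathcal A)\ge\tau]\le e^{-\tau^2/4}.\tag{1}$$

**Lemma 3.6.** *Let $(v_Y)$ be a local family with $v_Y([m])\le V$ and $v_Y(\{j\})\le\Lambda$ for all $Y$ and $j$. Fix a $K$-consistent mechanism, a player, and the reports of the others. Let $T_Y$ be the player's bundle when he reports $v_Y/V$. Let $4V/n^2\le\gamma\le1$. Then for every random pair $(X,Y)$ in which each of $X$ and $Y$ is uniform,*
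$$\Pr\Big[v_Y(T_Y)\ge1\ \text{ and }\ v_X(T_Y)\ge(1+\gamma)\,v_Y(T_Y)\Big]\le\frac{4KV}{\gamma}\exp\Big(-\frac{\gamma^2}{128\Lambda}\Big).$$
*If the mechanism is randomized, the values of $T_Y$ are averaged over its coins.*

*Proof.* Let $h(Y)=v_Y(T_Y)$. Partition the labelings with $h(Y)\ge1$ by their color and by the interval of length $\gamma/4$ that contains $h(Y)$. There are at most $4KV/\gamma$ classes. Fix a class $\mathcal A$. By consistency, all $Y,Z\in\mathcal A$ satisfy
$$v_Z(T_Y)\le h(Z)+V/n^2\le h(Y)+\gamma/2\le(1+\gamma/2)\,h(Y).\tag{2}$$

Suppose that $Y\in\mathcal A$ and that $g:=v_X(T_Y)\ge(1+\gamma)h(Y)$. We show that $X$ is far from $\mathcal A$. Let
$$a_j=v_X(T_Y\cap[j])-v_X(T_Y\cap[j-1]).$$
Then $0\le a_j\le\Lambda$ and $\sum_ja_j=g$, so $\|a\|_2^2\le\Lambda g$.

Take any $Z\in\mathcal A$, and let $D$ be the set of items on which $X$ and $Z$ differ. By monotonicity, locality and submodularity, in this order,
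$$v_Z(T_Y)\ge v_Z(T_Y\setminus D)=v_X(T_Y\setminus D)\ge g-\sum_{j\in D}a_j .$$
Together with (2), this gives
$$\sum_{j\in D}a_j\ge g\Big(1-\frac{1+\gamma/2}{1+\gamma}\Big)\ge\frac{\gamma g}{4}.$$
Since $g\ge1$, it follows that $\operatorname{dist}(X,\mathcal A)\ge\tau:=\gamma/(4\sqrt\Lambda)$.

Hence the probability that $Y\in\mathcal A$ and the event of the lemma occurs is at most
$$\min\big\{\Pr[Y\in\mathcal A],\ \Pr[\operatorname{dist}(X,\mathcal A)\ge\tau]\big\}.$$
Both $X$ and $Y$ are uniform, so by (1) this minimum is at most $e^{-\tau^2/8}$. Summing over the classes proves the lemma. ∎

## 4 Combinatorial Auctions with Submodular Valuations

We state the lower bound for consistent mechanisms, and then derive its consequences.

**Theorem 4.1.** *Fix $\varepsilon>0$ and let $n$ be sufficiently large. Consider a distribution over deterministic $K$-consistent mechanisms, each making at most $Q\geq 1$ value queries. If $m\ge n^{2+\varepsilon}\ln(2KQ)$, then its approximation ratio is at least $n^{1-\varepsilon}$.*

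Selling all items as one bundle is truthful and has ratio $n$, so the exponent is optimal. The proof is in Appendix A.

**Theorem 4.2.** *Fix $0<\varepsilon<1/2$, let $m$ be sufficiently large, and let $n=\lfloor m^{1/2-2\varepsilon/3}\rfloor$. Let $\alpha,H,Q\le2^{m^\varepsilon}$. Every universally $\alpha$-moral mechanism with subsidies at most $H$ that makes at most $Q$ value queries has approximation ratio at least $m^{1/2-\varepsilon}$.*

*Proof.* By Observation 3.4, $\ln(2KQ)=O(m^\varepsilon)$. Thus $n^{2+\varepsilon/10}\ln(2KQ)\le m$ for large $m$. Theorem 4.1, applied with $\varepsilon/10$, gives a ratio of at least $n^{1-\varepsilon/10}\ge m^{1/2-\varepsilon}$. ∎

**Corollary 4.3.** *Fix $0<\varepsilon<1/3$, let $m$ be sufficiently large, and let $n=\lfloor m^{1/3-\varepsilon/2}\rfloor$. Let $1/\theta,H,Q\le2^{m^\varepsilon}$. Every distribution over deterministic mechanisms that resist $\theta$-harmless lies and make at most $Q$ value queries has approximation ratio at least $m^{1/3-\varepsilon}$.*

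*Proof.* By Observation 3.5, $\ln(2KQ)=O(nm^\varepsilon)$. Apply Theorem 4.1 with $\varepsilon/10$. ∎

The next two theorems are proved in Appendices B and C.

**Theorem 4.4.** *For every $0<\varepsilon<1$ there is a succinct class of submodular valuations, with descriptions of $O(m\log^3m)$ bits, for which the following holds. Unless $NP=RP$, no polynomial-time universally $\alpha$-moral mechanism with $\alpha,H\le2^{m^{1-\varepsilon}}$ has approximation ratio $n^{1-\varepsilon}$.*

The hard instances have $m=\mathrm{poly}(n)$. For every constant $\alpha>0$, Proposition 3.2 and the greedy algorithm of [12] give ratio $2$ on these instances with subsidies $2^{O(m\log^3m)}$. Thus the bound on $H$ is close to the best possible.

**Theorem 4.5.** *There is a constant $c>0$ such that the following holds for mechanisms that are $\alpha$-moral in expectation with $\alpha,H\le2^{\sqrt m}$. For large $m$, no such mechanism achieves ratio $m^c$ with at most $2^{\sqrt m}$ value queries. Moreover, there is a succinct class of submodular valuations on which no such mechanism achieves ratio $m^c$ in polynomial time, unless $NP=RP$.*

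### 4.1 An Outline of the Proof

Each valuation is a sum of *components*. A component has a visible set $A$, a hidden set $B\subseteq A$, and a threshold $z$. The set $B$ is a random $1/R$ fraction of $A$, where $R$ is a large constant. The component reaches its full value on any $z$ items of $A$, and also on only $4z/R$ items of $B$. Value queries do not reveal $B$, so the mechanism can use only the first option.

The components form chains. At level $t$ of a chain, the visible set has density $R^{-t}$. Thus the visible set at level $t+1$ has the same distribution as the hidden set at level $t$. This lets us *shift* a chain without changing the distribution of the valuation: each visible set becomes the hidden set of the level before it. The thresholds are chosen so that a bundle that reaches half the threshold at level $t+1$ has full value at level $t$ after the shift.

Suppose that the mechanism gives a player a small bundle $T$ of high value. Then $T$ has many items in the visible set of some component. We move a small part of that set into the hidden set of a component in a chain of smaller scale, where each item is worth much more. We then shift this chain toward level $0$, and stop at the first level at which $T$ was below half the threshold. Such a level exists, because the visible set at level $0$ contains all items and $T$ is small.

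The intermediate levels lose nothing, and the last level gains more than the original component lost. So $T$ is worth noticeably more under the new valuation. By Lemma 3.6 this almost never happens. Hence the value of a player is essentially bounded by the size of his bundle, and the welfare is far from optimal.

## 5 Scheduling: Morality Breaks the Nisan–Ronen Barrier

There are $n$ machines and $m$ tasks. Machine $i$ has a private cost $c_{ij}\in[0,1]$ for task $j$. Its *load* $L_i(c,S)$ in a schedule $S$ is the total cost of its tasks, and its profit is the payment it receives minus its load. The goal is to minimize the maximum load. Morality is defined as before. As in [14], there is no cap on the payments.

No deterministic truthful mechanism has ratio below $n$ [2], and bounding the costs does not change this. Indeed, a truthful mechanism for costs in $[0,1]$ gives, by scaling, one for costs in $[0,U]$ for every integer $U$. The limit of these allocation rules along a free ultrafilter is weakly monotone on the full domain and has the same ratio. By [16] it is truthfully implementable.

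**Theorem 5.1.** *For every $\alpha>0$ there is a deterministic, individually rational, $\alpha$-moral scheduling mechanism with approximation ratio*
$$1+\frac{n-1}{1+\alpha(n-1)}<1+\frac1\alpha .$$
*Every payment lies in $[0,m]$.*

The payments have the compensation-and-bonus form that Nisan and Ronen [14] used for mechanisms with verification. Here nothing is verified. A machine that inflates its costs is deterred because it lowers the bonus of everyone else.

*Proof.* Let $\sigma=1/(1+\alpha(n-1))$, and define
$$\Phi(c,S)=(1-\sigma)\max_iL_i(c,S)+\sigma\sum_iL_i(c,S),\qquad\Phi(c)=\min_S\Phi(c,S).$$
On reports $c$, the mechanism chooses a minimizer $S$ and pays machine $i$ the amount $L_i(c,S)+m-\Phi(c)$.

We have $\max_iL_i(c,S)\le\Phi(c)\le m$. Hence the payments lie in $[0,m]$, and every truthful machine has profit $m-\Phi(c)\ge0$. Evaluating $\Phi$ on an optimal schedule shows that the makespan is at most $1+\sigma(n-1)$ times the optimum.

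Suppose that machine $i$ lies, so that the reports become $c'$ and the schedule becomes $S'$. Let
$$x=L_i(c',S')-L_i(c,S'),\qquad\Delta=\Phi(c')-\Phi(c).$$
The liar gains $x-\Delta$, and every other machine loses $\Delta$. Also, $\Delta\ge\Phi(c',S')-\Phi(c,S')$. As a function of a single load, $\Phi(\cdot,S')$ has slope between $\sigma$ and $1$.

If $x\le0$ then $\Delta\ge x$, and the lie is not profitable. If $x>0$ then $\Delta\ge\sigma x$. In this case the gain is at most $(1/\sigma-1)\Delta=\alpha(n-1)\Delta$, which is $\alpha$ times the total loss of the others. ∎

## Appendix A: Proof of Theorem 4.1

### A.1 Components

Let $R\ge16$ be a power of $2$, and set
$$d=R^2,\qquad\delta=2^{-d},\qquad G(u)=1-(1-u)_+^d,\qquad q(b)=(Rb/2-1)_+^2 .$$
On $[0,\infty)$ the function $G$ is nondecreasing, concave and $d$-Lipschitz. It satisfies $G(0)=0$ and $G(1/2)=1-\delta$.

Given sets $B\subseteq A\subseteq[m]$ and a threshold $z\ge R$, define the *component*
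$$g(S)=G\left(\frac{|S\cap A|}{z}+q\Big(\frac{|S\cap B|}{z}\Big)\right).$$
Its *visible part* is $\hat g(S)=G(|S\cap A|/z)$. A bundle $S$ *exposes* the component if $|S\cap A|<z$ and $|S\cap B|>2z/R$.

**Claim A.1.** *The function $g$ is monotone and submodular. Moreover:*

1. *$\hat g\le g\le1$, and $g(S)=\hat g(S)$ unless $S$ exposes the component.*
2. *If $|S\cap B|\ge4z/R$ then $g(S)=1$.*
3. *$g(\emptyset)=0$, and $g(\{j\})\le d/z$ for every item $j$.*

*Proof.* The three properties follow from the definitions, since $q=0$ on $[0,2/R]$, $q(4/R)=1$, and $G=1$ on $[1,\infty)$.

For the rest, let $a=|S\cap(A\setminus B)|/z$, $b=|S\cap B|/z$ and $u=a+b+q(b)$, so that $g(S)=G(u)$. The partial derivatives of $G(u)$ in $a$ and in $b$ are $G'(u)$ and $G'(u)(1+q'(b))$. Both are nonnegative, so $g$ is monotone.

For submodularity it suffices that both are nonincreasing in both variables. This is clear except for the dependence of the second one on $b$. That function is locally Lipschitz, and almost everywhere its derivative in $b$ is
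$$G''(u)(1+q'(b))^2+G'(u)q''(b)\le G'(u)\big(-(d-1)+R^2/2\big)\le0 .$$
Here we used $G''\le-(d-1)G'$, $q'\ge0$ and $q''\le R^2/2$. ∎

### A.2 The Hard Distribution

Assume $\varepsilon<1$, and fix $0<\beta\le\varepsilon/4$ such that $2^\beta$ is rational. Choose $R$ with $R^\beta\ge8$, and let $\Gamma=(2d/\delta)^{1/\beta}$. These constants depend only on $\varepsilon$, as do the implicit constants below.

For now let $n=R^\ell$ and $m=4sn^2$, where $s\ge R$ is even.

There is one component for each *level* $t\in\{0,\dots,\ell\}$ and *scale* $k\in\{0,\dots,\log n\}$. Let $C=O(\log^2n)$ be their number. Component $(t,k)$ has threshold and weight
$$z_{t,k}=s\,2^k(R/8)^{\ell-t},\qquad w_k=2^{(1-\beta)k}.$$
The thresholds satisfy
$$z_{t+1,k}/2=4z_{t,k}/R.\tag{3}$$

The label $Y_j$ of item $j$ consists of a string $Y_j^{t,k}\in\{0,\dots,R-1\}^{t+1}$ for each component $(t,k)$. The item belongs to $A_{t,k}(Y)$ if the first $t$ digits of this string are $0$. It belongs to $B_{t,k}(Y)$ if all $t+1$ digits are $0$. With these sets and thresholds, let
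$$v_Y=\sum_{t,k}w_k\,g_{t,k},\qquad\hat v_Y=\sum_{t,k}w_k\,\hat g_{t,k}.$$
A bundle *exposes $Y$* if it exposes one of its components.

The family $(v_Y)$ is local, and Lemma 3.6 applies to it with $V=Cn$ and $\Lambda=Cd/s$. In the hard distribution each player draws an independent uniform labeling $Y$ and reports $v_Y/V$. We measure welfare before dividing by $V$.

**Claim A.2.** *The expected optimal welfare is at least $n^{2-\beta}/2$.*

*Proof.* Component $(\ell,\log n)$ has threshold $sn$ and weight $n^{1-\beta}$. Its visible set contains each item independently with probability $1/n$. Give each player the items that lie in this set for him and for no other player.

The number of these items is binomial, with mean at least $m/(en)>1.4\,sn$. By Chebyshev's inequality it is at least $sn$ with probability at least $1/2$. In that case the player receives the full weight of the component. ∎

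**Claim A.3.** *If a mechanism makes at most $Q$ value queries, then the probability that some player's bundle exposes his labeling is at most $(Q+n)\,C\,e^{-s/(3R)}$.*

*Proof.* Fix the coins of the mechanism and all digits except the last digit of each string. This fixes the visible sets and the functions $\hat v_Y$. Run the mechanism on the functions $\hat v_Y/V$. Its queries and output bundles form a fixed list of at most $Q+n$ sets, each associated with a player.

Consider a set $S$ in the list and a component of its player with $|S\cap A|<z$. Then $|S\cap B|$ is binomial with mean less than $z/R$. By the Chernoff bound it exceeds $2z/R$ with probability at most $e^{-z/(3R)}\le e^{-s/(3R)}$.

If no set in the list is exposing, then by Claim A.1 the run on the true valuations is identical. A union bound completes the proof. ∎

### A.3 Shifts

A *shift* is specified by two levels $t_1<t_0$, two scales $k<k_0$, and an item $J$. There are at most $C^2m$ shifts. A shift turns a labeling $Y$ into a random labeling $X$ by doing the following for every item $j$.

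- For $t_1\le t\le t_0-2$, set $X_j^{t,k}$ to the first $t+1$ digits of $Y_j^{t+1,k}$.
- If $j\le J$, set $X_j^{t_0-1,k}$ to the first $t_0$ digits of $Y_j^{t_0,k_0}$, and draw $X_j^{t_0,k_0}$ uniformly at random.
- If $j>J$, draw $X_j^{t_0-1,k}$ uniformly at random.
- Copy every other string from $Y$.

Each digit of $X$ is either a fresh uniform digit or a digit of $Y$, and no digit of $Y$ is used twice. Hence $X$ is uniform whenever $Y$ is.

Call a bundle $T$ *rich* for $Y$ if
$$v_Y(T)>4C\Gamma\Big(1+\frac{|T|}{z_{0,0}}\Big).$$
Let $\gamma=\delta/(4C\Gamma)$. The next lemma is the main step.

**Lemma A.4.** *Suppose that $T$ is rich for $Y$ and does not expose $Y$. Then there is a shift such that every labeling $X$ that it can produce from $Y$ satisfies $v_X(T)\ge(1+\gamma)\,v_Y(T)$.*

*Proof.* Since $T$ does not expose $Y$, every component of $Y$ agrees on $T$ with its visible part. Let $(t_0,k_0)$ be the component that contributes the most to $v_Y(T)$, and let $y$ be its contribution. Then
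$$w_{k_0}\ge y\ge v_Y(T)/C>4\Gamma\big(1+|T|/z_{0,0}\big).$$

*Choosing $k$.* Let $k$ be the largest integer with $w_k\le y/\Gamma$. Then $0\le k<k_0$ and
$$\Gamma w_k\le y<2\Gamma w_k.\tag{4}$$
It follows that
$$z_{0,k}=2^kz_{0,0}\ge w_kz_{0,0}>\frac{y\,z_{0,0}}{2\Gamma}>2|T|.\tag{5}$$
Also $2^{k_0-k}\ge w_{k_0}/w_k\ge\Gamma$. Therefore adding or removing one item changes the weighted visible part of component $(t_0,k_0)$ by at most
$$\frac{d\,w_{k_0}}{z_{t_0,k_0}}=\frac{d\,w_k\,2^{-\beta(k_0-k)}}{z_{t_0,k}}\le\frac{d\,w_k\,\Gamma^{-\beta}}{z_{t_0,k}}=\frac{\delta w_k}{2z_{t_0,k}}.\tag{6}$$

*Choosing $J$ and $t_1$.* Since $y\ge w_k$, (6) implies that $|T\cap A_{t_0,k_0}(Y)|\ge z_{t_0,k}$. By (5), this forces $t_0\ge1$. It also lets us choose $J$ such that
$$|T\cap A_{t_0,k_0}(Y)\cap[J]|=z_{t_0,k}/2 .$$
Let $t_1$ be the largest $t<t_0$ with $|T\cap A_{t,k}(Y)|<z_{t,k}/2$. It exists because $t=0$ qualifies, by (5).

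*The effect of the shift.* Let $X$ be produced by the shift with these parameters. We claim that
$$|T\cap B_{t,k}(X)|\ge z_{t+1,k}/2\qquad\text{for all }t_1\le t<t_0.$$
For $t=t_0-1$ this holds because $B_{t,k}(X)\supseteq A_{t_0,k_0}(Y)\cap[J]$. For smaller $t$ we have $B_{t,k}(X)=A_{t+1,k}(Y)$, and the inequality follows from the maximality of $t_1$.

By (3) and Claim A.1, each of these components contributes its full weight $w_k$ to $v_X(T)$. So none of them loses value. Component $(t_1,k)$ contributed at most $w_kG(1/2)=(1-\delta)w_k$ to $v_Y(T)$, so it gains at least $\delta w_k$.

The only other component that changes is $(t_0,k_0)$. At most $z_{t_0,k}/2$ items of $T$ leave its visible set. By (6), and since $g\ge\hat g$, it loses at most $\delta w_k/4$.

In total, $v_X(T)\ge v_Y(T)+3\delta w_k/4$. By (4), $v_Y(T)\le Cy<2C\Gamma w_k$. Hence the increase is at least $\gamma\,v_Y(T)$. ∎

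### A.4 Completing the Proof

**Proposition A.5.** *Let $n$ be sufficiently large, and let $s\ge\log^7n\cdot\ln(Kn)$. Consider a distribution over deterministic $K$-consistent mechanisms with approximation ratio at most $n^{1-3\beta}$. On the hard distribution, with probability at least $1/(2n)$, it gives some player a bundle that exposes his labeling.*

*Proof.* Fix a deterministic mechanism in the support, a player, and the labelings of the others. We bound the probability that $T_Y$ is rich for $Y$ and does not expose $Y$.

In this event $v_Y(T_Y)\ge1$, and one of the at most $C^2m$ shifts has the property in Lemma A.4. Apply Lemma 3.6 to the pair $(X,Y)$ defined by each fixed shift. This is allowed, since $\gamma=\Theta(1/\log^2n)$ and $4V/n^2=4C/n$. The probability is therefore at most
$$C^2m\cdot\frac{4KV}{\gamma}\cdot\exp\Big(-\frac{\gamma^2s}{128\,Cd}\Big)\le K\,s\,n^{O(1)}\exp\Big(-\Omega\Big(\frac{s}{\log^6n}\Big)\Big)\le\frac1{2n^2}.$$

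Suppose that the proposition fails. Then with probability at least $1-1/n$, no player receives a rich bundle. We have $z_{0,0}=sn/8^\ell\ge sn^{1-\beta}$, and the bundles are disjoint. So in this case the welfare is at most
$$4C\Gamma\Big(n+\frac m{z_{0,0}}\Big)\le20\,C\Gamma n^{1+\beta}.$$
The welfare never exceeds $nV=Cn^2$, so its expectation is at most $21\,C\Gamma n^{1+\beta}$.

By Claim A.2 the ratio is at least $n^{1-2\beta}/(42\,C\Gamma)$. This exceeds $n^{1-3\beta}$ for large $n$, a contradiction. ∎

*Proof of Theorem 4.1.* Let $n'$ be the largest power of $R$ that is at most $n$. Let $s$ be the least even integer that is at least $\log^7n'\cdot\ln(KQn')$. For large $n$,
$$4s(n')^2\le n^{2+\varepsilon}\ln(2KQ)\le m.$$
Use the hard distribution with $n'$ players and $4s(n')^2$ items. The remaining players have the zero valuation, and the remaining items are worthless. The induced mechanisms are still $K$-consistent.

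By Claim A.3, an exposing bundle is allocated with probability less than $1/(2n')$. By Proposition A.5 the ratio exceeds $(n')^{1-3\beta}\ge(n/R)^{1-3\varepsilon/4}$. This is at least $n^{1-\varepsilon}$ for large $n$. ∎

## Appendix B: Proof of Theorem 4.4

Following [6, 7], we hide the sets $B$ using the satisfying assignment of a formula. We identify the digits with the field $\mathbb F_R$ and use two known results.

- **List decoding [10].** Fix a prime power $R$. For every $n$ and $\eta>0$ there is a code $E:\{0,1\}^n\to\mathbb F_R^N$ with $N=\mathrm{poly}(n,1/\eta)$. In time $\mathrm{poly}(n,1/\eta)$ one can encode, and one can list all messages whose codewords agree with a given word in at least a $1/R+\eta$ fraction of the positions.
- **Unique solutions [18].** Suppose that a randomized polynomial-time algorithm finds, with inverse polynomial probability, the satisfying assignment of every formula that has exactly one. Then $NP=RP$.

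**The class.** Use the parameters of Section A.2, and take the code with $\eta=1/(4Rn^2)$. Require $s$ to be a multiple of $2N$. Let $\bar E(x)\in\mathbb F_R^m$ consist of $m/N$ copies of $E(x)$.

A description consists of $n$, $s$, a labeling $W$, and a formula $\varphi$ of size at most $n$ that has exactly one satisfying assignment $x$. We pad $x$ with zeros to $n$ bits. The valuation described is $v_Y/V$, where $Y$ is obtained from $W$ by subtracting $\bar E(x)_j$ from the last digit of every string of item $j$. The description has $O(m\log^3m)$ bits.

The visible sets can be read from $W$. An item $j\in A_{t,k}$ belongs to $B_{t,k}$ exactly when the last digit of $W_j^{t,k}$ equals $\bar E(x)_j$.

**Claim B.1.** *Given a description and a bundle $S$ that exposes $Y$, one can find $x$ in polynomial time.*

*Proof.* For every component and every $a\in\mathbb F_R$, form a word of length $m$ as follows. At positions $j\in S\cap A$, write the last digit of that component's string in $W_j$. At all other positions write $a$.

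Consider an exposed component. Averaged over $a$, the number of positions in which the word agrees with $\bar E(x)$ is
$$|S\cap B|+\frac{m-|S\cap A|}R>\frac mR+\frac zR\ge m\Big(\frac1R+\eta\Big).$$
So for some $a$, one of the $m/N$ blocks of the word agrees with $E(x)$ in at least a $1/R+\eta$ fraction of the positions. List-decode all blocks of all these words, and test every candidate on $\varphi$. ∎

The class is succinct. To evaluate a bundle $S$, run the procedure of Claim B.1. If it finds $x$, compute $Y$ and then $v_Y(S)$. Otherwise $S$ does not expose $Y$, so $v_Y(S)=\hat v_Y(S)$, which can be computed from $W$. All values are rational because $2^\beta$ is.

**The reduction.** Suppose that a mechanism as in Theorem 4.4 exists, and let $\varphi$ have exactly one satisfying assignment. Let $n$ be the least power of $R$ that is at least the size of $\varphi$ and at least a sufficiently large constant. Let $s$ be the least multiple of $2N$ that is at least $n^{3/\varepsilon}$. Then $m=\mathrm{poly}(n)$ and $m^\varepsilon\ge n^3$.

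By Observation 3.4,
$$\ln(Kn)=O(m^{1-\varepsilon})=O(m/n^3)=O(s/n).$$
So the condition on $s$ in Proposition A.5 holds.

Give each player the formula $\varphi$ and an independent uniform $W$, and run the mechanism. The map $W\mapsto Y$ is a bijection, so the instance has the hard distribution. Since $n^{1-\varepsilon}\le n^{1-3\beta}$, Proposition A.5 shows that some bundle is exposing with probability at least $1/(2n)$. In that case Claim B.1 recovers the satisfying assignment. Hence $NP=RP$. ∎

## Appendix C: Proof of Theorem 4.5

Now the bundle is random, so the shift cannot be chosen to fit it. We change the weights so that a single shift works for all bundles.

**The valuations.** Let $R=64$, and let $d$, $\delta$ and $G$ be as in Section A.1. Set $\xi=\delta/768$ and $\lambda=1+\xi$. Let $n=R^\ell$ be large, let $s\ge n^3$, and let $m=4sn^2$.

For $0\le t\le\ell$ and $0\le k\le\log(8n)$, component $(t,k)$ has threshold $s4^k$ and weight $\lambda^t2^k$. All components of level $t$ now read the same string $Y_j^t$ of $t+1$ digits. They therefore share the sets $A_t(Y)$ and $B_t(Y)$. Define $v_Y$ and $\hat v_Y$ as the weighted sums, as before.

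Since $\lambda^\ell\le n^{1/6}$, we may take $V=n^{3/2}$ and $\Lambda=O(n^{1/6}/s)$. Claims A.3 and B.1 hold with the same proofs. The proof of Claim A.2, applied to the component with $t=\ell$ and $4^k=n$, shows that the expected optimum is at least $\lambda^\ell n^{3/2}/2$.

Let $f(x)=\sum_k2^kG\big(x/(s4^k)\big)$, so that $\hat v_Y(T)=\sum_t\lambda^tf(|T\cap A_t(Y)|)$. Summing two geometric series gives
$$f(x)\le\sum_k\min\Big(2^k,\ \frac{d\,x}{s2^k}\Big)\le4\sqrt{dx/s}=256\sqrt{x/s}.\tag{7}$$

**The shift.** For $t<\ell$, let $X_j^t$ be the first $t+1$ digits of $Y_j^{t+1}$. Draw $X_j^\ell$ uniformly at random. Then $X$ is uniform whenever $Y$ is, and $B_t(X)=A_{t+1}(Y)$ for $t<\ell$.

**Claim C.1.** *Every bundle $T$ satisfies $v_X(T)\ge(1+\xi)\,v_Y(T)-r(Y,T)$, where*
$$r(Y,T)=2f(|T|)+\ell\lambda^\ell+2V\cdot\mathbf 1[T\text{ exposes }Y].$$

*Proof.* Fix $t<\ell$ and let $x=|T\cap A_{t+1}(Y)|=|T\cap B_t(X)|$. Since $A_t(X)\supseteq B_t(X)$, each component $(t,k)$ of $X$ has value at least $G(x/(s4^k))$ on $T$. So level $t$ contributes at least $\lambda^tf(x)$ to $v_X(T)$.

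If $x\ge s$, choose $k$ with $2x\le s4^k<8x$. By Claim A.1, component $(t,k)$ of $X$ has value $1$ on $T$, whereas $G(x/(s4^k))\le1-\delta$. This adds at least $\lambda^t\delta2^k\geq\lambda^t\delta\sqrt{x/s}$, which by (7) is at least $3\xi\lambda^tf(x)$. If $x<s$, then (7) gives $3\xi f(x)\le1$.

In both cases level $t$ contributes at least $\lambda^t\big((1+3\xi)f(x)-1\big)$. Sum over $t<\ell$, and use $(1+3\xi)/\lambda\ge1+\xi$ and $A_0(Y)=[m]$. We get
$$v_X(T)\ge(1+\xi)\big(\hat v_Y(T)-f(|T|)\big)-\ell\lambda^\ell .$$
Finally, $\hat v_Y(T)\ge v_Y(T)-V\cdot\mathbf 1[T\text{ exposes }Y]$. ∎

**The welfare.** By Observation 3.4 the mechanism is $K$-consistent with $\ln K=O(\sqrt m)=O(n\sqrt s)$. Fix a player and the labelings of the others. Let $h(Y)$ and $r(Y)$ be the expectations of $v_Y(T_Y)$ and $r(Y,T_Y)$ over the coins of the mechanism.

Suppose that $h(Y)>2r(Y)/\xi$. Then $h(Y)\ge1$, and by Claim C.1 the expectation of $v_X(T_Y)$ is at least $(1+\xi/2)h(Y)$. By Lemma 3.6 with $\gamma=\xi/2$, this happens with probability at most
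$$O(KV)\exp\big(-\Omega(s/n^{1/6})\big)\le1/V .$$
Hence the player's expected value is at most $1+(2/\xi)\,\mathbb E[r(Y)]$.

By (7) and the Cauchy–Schwarz inequality, $\sum_if(|T_i|)\le256\sqrt{nm/s}=512\,n^{3/2}$. Therefore, if an exposing bundle is allocated with probability at most $1/V$, the expected welfare is $O(n^{3/2})$. In that case the approximation ratio is
$$\Omega(\lambda^\ell)=\Omega\big(n^{\log_{64}\lambda}\big).$$

**Value queries.** Given the number of items, let $n$ be the largest power of $64$ for which $4n^5$ items are available. Take $s=n^3$ and make the remaining items worthless. This changes the number of items by at most a constant factor, so the estimates above still hold. By Claim A.3, with $2^{O(n\sqrt s)}$ queries the probability of an exposing bundle is below $1/V$. Hence the ratio is $m^{\Omega(1)}$.

**Succinct valuations.** Encode the valuations as in Appendix B, and let $s$ be the least multiple of $2N$ that is at least $n^3$. Then $m=\mathrm{poly}(n)$. For a small enough constant $c$, a mechanism with ratio $m^c$ must therefore allocate an exposing bundle with probability greater than $1/V=n^{-3/2}$. If it runs in polynomial time, Claim B.1 recovers the satisfying assignment with this probability, and so $NP=RP$. ∎
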